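\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cr}{\mathrm{Cr}}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\chikq}{\chi_1^{KQ}}
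\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\hyp}{hyp}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title[Partial traces, root lattices and automorphisms]
{Partial traces, root lattices and the motivic invariant of an automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E07, 14F42, 19G38}
\keywords{Hermitian $K$-theory, spinor norm, Cremona groups}

\begin{abstract}
Azouri, Nanavaty and Pajwani recently showed that the derived
$\mathbb{A}^1$-Euler characteristic of an automorphism is given, in Hermitian
$K$-theory, by its determinant and spinor norm on Hodge cohomology. They applied
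this to $K_1(\Var_k)$ and to the plane Cremona group. We give simpler proofs of
the formula and of its applications. A partial trace replaces the motivic
Gauss--Bonnet theorem, and an observation about root lattices replaces the
Sarkisov programme. Using only unique factorisation, we exhibit non-conjugate
de Jonqui\`eres involutions with isomorphic fixed curves of genus one over every
field of characteristic not $2$ which contains a non-square.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a perfect field of characteristic not $2$ and exponential
characteristic $e$. A smooth projective variety $X$ is dualisable in the stable
motivic homotopy category $\SH(k)$, so it has an Euler characteristic
$\chi_0(X)\in\pi_0\End(\one_k)$. Levine and Raksit \cite[Theorem 1.3]{LR}
identified its image in the Grothendieck--Witt group with the cup product form
on Hodge cohomology.

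Azouri, Nanavaty and Pajwani \cite{ANP} study a lift of $\chi_0$ to a map of
spectra $\chi\colon K(\Var_k)\to\End(\one_k[1/e])$. Composing with the unit $u$
of the Hermitian $K$-theory spectrum $KQ$ and taking $\pi_1$, they obtain
\[
\chikq\colon K_1(\Var_k)\longrightarrow \pi_{1,0}(KQ)\cong
\{\pm1\}\times k^\times/k^{\times2}.
\]
An automorphism $f$ of $X$ has a class $[X,f]\in K_1(\Var_k)$, and it acts on
Hodge cohomology by an isometry $f^*_{\Hdg}$. The central result of \cite{ANP},
on which all the applications there rest, is the following.

\begin{maintheorem}[{\cite[Theorem 2]{ANP}}]\label{A}
For every smooth projective $k$-variety $X$ and every automorphism $f$ of $X$,
\[
\chikq([X,f])=\bigl(\det(f^*_{\Hdg}),\sn(f^*_{\Hdg})\bigr),
\]
where $\sn$ is the spinor norm.
\end{maintheorem}

The original proof follows $f$ through the argument of \cite{LR}. It therefore
depends on Euler classes, on the motivic Gauss--Bonnet theorem, and on a
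comparison between motivic and coherent push-forwards. We use none of these. We
start from the fact that the integral transform with kernel $\OO_\Delta$ is the
identity, and take a partial trace over $X$. One side of the resulting equation
is the Euler characteristic and the other is the Hochschild complex. The formula
of Levine and Raksit comes out of the same computation.

The form we meet on the Hochschild complex is due to Alonso, Jerem\'ias and
Lipman \cite{AJL}. Arcila-Maya, Bethea, Opie, Wickelgren and Zakharevich
\cite{ABOWZ} compared it with the Hodge form in characteristic $0$, and deduced
from \cite{LR} that it represents $\chi_0(X)$. Our Lemma \ref{lem:hodge} is an
equivariant version of their comparison, but our deduction runs in the opposite
direction. The use of the diagonal as a coevaluation is standard for derived
categories, and the rules for partial traces are those of \cite{JSV}.

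Applying Theorem \ref{A} in dimension $0$, as in \cite{ANP}, gives the next
result.

\begin{maintheorem}[{\cite[Theorem 3]{ANP}}]\label{B}
The map $\chikq$ is surjective. Hence $K_1(\Var_k)$ is not finitely generated
when $k$ is a finitely generated extension of $\Q$.
\end{maintheorem}

\noindent\textbf{Involutions of the plane.}
A \emph{regularisation} of an involution $f\in\Cr_2(k)$ is a smooth projective
surface with an involution, $(X,f_X)$, which is equivariantly birational to
$(\PP^2,f)$. We write
\[
N(X)=\{v\in\Pic(\Xbar): f_X^*v=-v\}.
\]
This is a lattice under the intersection form, with an action of $\Gal_k$.

\begin{maintheorem}\label{C}
Let $f\in\Cr_2(k)$ be an involution which is not conjugate over $\kbar$ to a
linear one. Let $(X,f_X)$ be a regularisation which is a del Pezzo surface or an
equivariant conic bundle. Then the isomorphism class of the Galois lattice
$N(X)$, and the element $\chikq([X,f_X])$, depend only on the conjugacy class
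of $f$.
\end{maintheorem}

Every $\Z/2\Z$-Mori fibre space is of one of these two kinds, so Theorem \ref{C}
contains \cite[Theorem 4]{ANP}. The proof in \cite{ANP} factors a birational map
into Sarkisov links and appeals to their classification, as does the
construction of invariants for general groups in \cite{ESS}. We observe instead
that a blow-up only adds orthogonal summands $\langle-2\rangle$ to $N(X)$, and
that for the surfaces in the theorem $N(X)$ has no such summand. Discarding the
summands which blow-ups create is an old idea \cite{Manin,CG}, applied to Picard
groups with a group action in \cite{BP}. The cancellation we need is an easy
case of Eichler's unique decomposition of definite lattices \cite{Eichler}.

Over $\kbar$ an involution is determined up to conjugacy by its normalised
non-rational fixed curve \cite[Proposition 2.7]{BB}. This fails over
$\mathbb{R}$ by \cite{CMYZ}. By \cite[Theorem 5]{ANP}, which is deduced from the
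invariance of $\chikq$, it fails whenever $k$ contains a non-square and
$k\neq\mathbb{F}_3,\mathbb{F}_5$. We give an elementary example which also
covers these two fields and imperfect fields.

\begin{maintheorem}\label{D}
Let $k$ be any field of characteristic not $2$, let $a\in k$ be a non-square,
and put
\[
P(t)=t(t+1)(t+a),\qquad Q(t)=(t^2-1-a)^2-4a.
\]
The de Jonqui\`eres involutions $\phi_P(t,z)=(t,P(t)/z)$ and
$\phi_Q(t,z)=(t,Q(t)/z)$ have $k$-isomorphic normalised fixed curves of genus
one, and they are not conjugate in $\Cr_2(k)$.
\end{maintheorem}

The reason is that twisting by $k(\sqrt a)$ turns $\phi_Q$ into a rational
surface and $\phi_P$ into a non-rational Ch\^atelet surface. Twisting is a
familiar way to study group actions \cite{DR}. The non-rationality of these
surfaces is classical \cite{Manin}, and we include a direct proof.

\subsection{Outline of the paper}
Section \ref{sec:prelim} recalls the definitions and the foundational results we
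use. Theorems \ref{A} and \ref{B} are proved in Section \ref{sec:hermitian}, and
Theorem \ref{C} in Section \ref{sec:birational}. Section \ref{sec:example}
proves Theorem \ref{D} and can be read on its own.

\subsection{Notation and conventions}
\begin{itemize}
\item The field $k$ has characteristic not $2$, and is perfect except in
Section \ref{sec:example}. We write $\Xbar=X_{\kbar}$.
\item We abbreviate $\Sigma^\infty X_+\in\SH(k)$ to $X_+$.
\item Functors on the $\infty$-category $\Perf(Y)$ of perfect complexes are
derived, and complexes are graded cohomologically.
\item $\GW$ denotes the Grothendieck--Witt spectrum, with homotopy groups
$\GW_i$.
\item For $X$ smooth projective of dimension $n$, the sign of the trace
$\Tr\colon H^n(X,\omega_X)\to k$ is chosen so that products of first Chern
classes give intersection numbers.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{The Euler characteristic of an automorphism}\label{sub:chi}
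The class $[X,f]$ is the image in $K(\Var_k)$ of the loop $f$ in the groupoid of
varieties. The map $\chi$ is defined as a composite. The first map is induced by
the compactly supported motive, which is $X_+$ for smooth projective $X$. The
second is the map of \cite[Remark 6.6]{HSS}, which extends the categorical Euler
characteristic from the groupoid of dualisable objects to their $K$-theory.
Thus $\pi_1\chi$ sends $[X,f]$ to the image of the loop $f$ under the
categorical Euler characteristic. This definition is all that we take from
\cite{ANP}.

We restate it as follows. The automorphism $f$ makes $X_+$ an object of
$\Fun(B\Z,\SH(k))$. It is dualisable there, because it is so in $\SH(k)$
\cite[\S6]{Hoy17}. Since $B\Z$ is a circle, its Euler characteristic is an
element
\[
\chi(X,f)\in[B\Z_+,\End(\one_k)]=\pi_0\End(\one_k)\oplus\pi_1\End(\one_k).
\]
Writing out the equivariance of the coevaluation, symmetry and evaluation gives
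the diagram of \cite[Theorem 1]{ANP} for the second component. Composing with
$u$, we have
\begin{equation}\label{eq:def}
u\circ\chi(X,f)=\bigl(u\circ\chi_0(X),\ \chikq([X,f])\bigr)
\in\GW_0(k)\oplus\GW_1(k).
\end{equation}

By \cite[Corollary 4.7.7]{Bass}, there is an isomorphism
$\GW_1(k)\cong\{\pm1\}\times k^\times/k^{\times2}$ which sends the class of an
isometry to its determinant and spinor norm. The spinor norm of the reflection
in a vector $v$, for a form $B$, is $B(v,v)$. This group is killed by $2$, so
neither inverting $e$ nor replacing $f$ by $f^{-1}$ has any effect on it.

\subsection{The Hodge form}
Let $X$ have pure dimension $n$, and put $H^{j,i}=H^i(X,\Omega^j_X)$. Cup product
and trace pair $H^{j,i}$ perfectly with $H^{n-j,n-i}$. The quadratic space
$\Hdg(X)$ is the orthogonal sum of one hyperbolic space
$H^{j,i}\oplus H^{n-j,n-i}$ for each pair of distinct dual indices and, if
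$n=2m$, the space $H^{m,m}$ with its cup product form. Pull-back by $f$ gives
the isometry $f^*_{\Hdg}$. One may instead place $H^{j,i}$ in degree $i-j$, as
in \cite{LR,ANP}. This multiplies the class of each hyperbolic summand by a
sign, which makes no difference in $\GW_1(k)$.

\subsection{Hermitian $K$-theory}\label{sub:KQ}
We use the framework of \cite{CDH}. A \emph{pair} $(Y,M)$ consists of a smooth
variety $Y$ and a shifted line bundle $M$, and stands for $\Perf(Y)$ with the
duality $\underline{\mathrm{Hom}}(-,M)$. A \emph{morphism of pairs}
$(Y,M)\to(Y',M')$ is a $k$-linear duality-preserving functor. Ours will all be
given by a lax symmetric monoidal $k$-linear functor $\Phi$ and a map
$\Phi(M)\to M'$ for which the pairings
\[
\Phi(E)\otimes\Phi(\underline{\mathrm{Hom}}(E,M))\longrightarrow\Phi(M)
\longrightarrow M'
\]
are perfect.

We recall the construction of $KQ$; see \cite{PW}, \cite[\S9]{Sch} and, for the
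$\infty$-categorical form, \cite{CHN}. For a pair $(Y,M)$ and $i\ge0$, the
presheaf
\[
S\longmapsto\GW(S\times Y,M[i])
\]
on smooth $k$-schemes is an $\mathbb{A}^1$-invariant Nisnevich sheaf. Let
$\beta$ be the skyscraper sheaf at $0\in\PP^1$ with its $\OO[1]$-valued Koszul
form. The functor $\beta\boxtimes-$ identifies the $i$-th sheaf with the
$\PP^1$-loops of the next. These sheaves therefore form an object
$\KK(Y,M)$ of $\SH(k)$. By definition $KQ=\KK(\Spec k,\OO)$, and $u$ is the
class of the form $\langle1\rangle$.

Two properties can be read off from this construction.
\begin{enumerate}
\item[(K1)] $\KK$ is a functor on pairs. Indeed, a morphism $\Phi$ acts as
$1\otimes\Phi$ on $\Perf(S\times Y)=\Perf(S)\otimes_k\Perf(Y)$, whereas
pull-backs in $S$ and $\beta\boxtimes-$ act on the other factor.
\item[(K2)] If $X$ is smooth projective and $D=(X_+)^\vee$, then
\[
\KK(X\times Y,M)\simeq\underline{\mathrm{Hom}}(X_+,\KK(Y,M))\simeq
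D\wedge\KK(Y,M),
\]
naturally in $X$ and in $(Y,M)$. Indeed, the first two spectra both have $i$-th
term $S\mapsto\GW(S\times X\times Y,M[i])$. Exchanging the factors of $X\times X$
corresponds to the symmetry $\tau$ of $D\wedge D$.
\end{enumerate}

Finally, we use sublagrangian reduction \cite[\S\S2.3--2.5]{CDH}. If $V$ carries
a non-degenerate symmetric form in a stable $\infty$-category with duality, and
$W\to V$ is isotropic, then
\begin{equation}\label{eq:surgery}
[V]=[W^\perp/W]+\hyp[W]\quad\text{in }\GW_0,
\end{equation}
where $\hyp\colon K_0\to\GW_0$ is the hyperbolic map.

\section{The formula in Hermitian $K$-theory}\label{sec:hermitian}

\subsection{A partial trace}

\begin{lem}\label{lem:trace}
Let $D$ be a dualisable object of a symmetric monoidal category, with Euler
characteristic $\chi(D)$. Suppose that $\gamma\colon A\to D\otimes B$ and
$\varepsilon\colon D\otimes B\to A$ satisfy
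\[
(1_D\otimes\varepsilon)\circ(\tau\otimes1_B)\circ(1_D\otimes\gamma)
=1_{D\otimes A}.
\]
Then $\varepsilon\circ\gamma=\chi(D)\otimes1_A$.
\end{lem}

\begin{proof}
The partial trace of $g\colon D\otimes U\to D\otimes V$ is the composite
\[
\tr_D(g)\colon U\longrightarrow D^\vee\otimes D\otimes U
\xrightarrow{1\otimes g}D^\vee\otimes D\otimes V\longrightarrow V.
\]
It is natural in $U$ and $V$, and the triangle identity for $D$ says that
$\tr_D(\tau)=1_D$. Apply $\tr_D$ to the hypothesis. The left side becomes
$\varepsilon\circ\tr_D(\tau\otimes1_B)\circ\gamma=\varepsilon\circ\gamma$, and
the right side becomes $\chi(D)\otimes1_A$.
\end{proof}

Fix a smooth projective variety $X$ of pure dimension $n$ and an automorphism
$f$. Put $L=\omega_X[n]$ and $\OO_\Delta=\Delta_*\OO_X$, and let $p_1,p_2$ be the
projections of $X\times X$. Since $p_1^!\OO_X=p_2^*L$, Grothendieck duality
\cite{RD} gives a unique map $\theta\colon\OO_\Delta\to p_2^*L$ such that
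\begin{equation}\label{eq:theta}
\OO_X=p_{1*}\OO_\Delta\xrightarrow{\ \theta\ }p_{1*}p_2^*L
=\OO_X\otimes R\Gamma(X,L)\xrightarrow{\ \Tr\ }\OO_X
\quad\text{is the identity.}
\end{equation}
Consider the functors
\begin{align*}
\gamma&\colon(\Spec k,\OO)\to(X\times X,p_2^*L),&
V&\mapsto V\otimes\OO_\Delta,\\
\varepsilon&\colon(X\times X,p_2^*L)\to(\Spec k,\OO),&
E&\mapsto R\Gamma(X,\Delta^*E),
\end{align*}
equipped with the maps $\theta$ and $\Tr$ respectively. They are morphisms of
pairs, by duality for $\Delta$ and for $X\to\Spec k$.

\begin{lem}\label{lem:kernel}
The morphisms $\gamma$ and $\varepsilon$ are $\Z$-equivariant. If $\tau$
exchanges the factors of $X\times X$, then
$(1\otimes\varepsilon)\circ(\tau\otimes1)\circ(1\otimes\gamma)$ is
$\Z$-equivariantly equivalent to the identity of the pair $(X,\OO_X)$.
\end{lem}

\begin{proof}
The first two functors send $E$ to $p_2^*E\otimes p_{13}^*\OO_\Delta$ on $X^3$.
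The third restricts to the locus $x_2=x_3$ and pushes forward to the first
factor. The result is
\[
p_{1*}(p_2^*E\otimes\OO_\Delta)\simeq p_{1*}\Delta_*E=E,
\]
by the projection formula, and this is an equivalence of lax symmetric monoidal
functors. The accompanying map of dualising objects is the composite
\eqref{eq:theta}, so it is the identity.

Pull-back, push-forward and the projection formula are functorial for
isomorphisms of $X$. The only other data used are $\Tr$, $\theta$ and the
equality \eqref{eq:theta}. By duality, each of these lives in a mapping space
equivalent to the discrete set $H^0(X,\OO_X)$, so there are no higher coherences
to supply. It suffices that $\Tr$ and $\theta$ be invariant under $f$. This holds
because the trace is canonical and determines $\theta$.
\end{proof}

Let $\HH=\Delta^*\OO_\Delta$ be the Hochschild complex. It is a commutative
algebra, and pulling back the form $\gamma\langle1\rangle$ gives it the
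non-degenerate symmetric form
\begin{equation}\label{eq:form}
\HH\otimes\HH\longrightarrow\HH\xrightarrow{\Delta^*\theta}L.
\end{equation}
So $R\Gamma(X,\HH)=\varepsilon\gamma\langle1\rangle$ is a complex with a
non-degenerate symmetric form and an action of $\Z$. It has a class in
$[B\Z_+,\GW(k)]=\GW_0(k)\oplus\GW_1(k)$.

\begin{prop}\label{prop:HH}
We have $u\circ\chi(X,f)=[R\Gamma(X,\HH)]$ in $\GW_0(k)\oplus\GW_1(k)$.
\end{prop}

\begin{proof}
Put $D=(X_+)^\vee$. By (K1) and (K2), we obtain maps
\[
KQ\xrightarrow{\ \gamma\ }D\wedge\KK(X,L)\xrightarrow{\ \varepsilon\ }KQ
\]
in the homotopy category of $\Fun(B\Z,\SH(k))$. Lemma \ref{lem:kernel} says that
they satisfy the hypothesis of Lemma \ref{lem:trace}. An object and its dual have
the same Euler characteristic, so
$\varepsilon\circ\gamma=\chi(X,f)\wedge1_{KQ}$. Now precompose with $u$, which is
the class of $\langle1\rangle$.
\end{proof}

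\subsection{From Hochschild homology to Hodge cohomology}
Let $I$ be the set of $(j,i)$ such that either $j>n/2$, or $j=n/2$ and $i<n/2$.
It contains exactly one member of each pair of distinct dual indices.

\begin{lem}\label{lem:hodge}
There is a sign $\lambda_n$, depending only on $n$, such that in
$\GW_0(k)\oplus\GW_1(k)$
\[
[R\Gamma(X,\HH)]=[\langle\lambda_n\rangle\otimes H^{m,m}]
+\sum_{(j,i)\in I}(-1)^{i+j}\hyp[H^{j,i}].
\]
Here $\Z$ acts by pull-back along $f$, and the first term is present only if
$n=2m$.
\end{lem}

\begin{proof}
By functoriality of $\GW$, taking the class of a form with a $\Z$-action defines
a homomorphism $\GW_0(\Fun(B\Z,\Perf(k)))\to[B\Z_+,\GW(k)]$. We may therefore
apply \eqref{eq:surgery} to equivariant complexes, both on $X$ and on $\Spec k$.

By \cite{HKR}, the cohomology sheaves of $\HH$ form the exterior algebra on
$\Omega^1_X$, with $\Omega_X^j$ in degree $-j$. This identification is canonical
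and holds in every characteristic. In degree $-n$, the map $\Delta^*\theta$ is
multiplication by a function on $\omega_X$, which we evaluate at a geometric
point $x$. By \eqref{eq:theta}, the restriction of $\theta$ to $\{x\}\times X$
is the map $\OO_x\to L$ of trace $1$, that is, the fundamental class of $x$. On
the Koszul resolution attached to local parameters $t_1,\dots,t_n$, this class
sends $e_1\wedge\dots\wedge e_n$ to $\pm dt_1\wedge\dots\wedge dt_n$, while the
identification of \cite{HKR} sends $e_l$ to $\pm dt_l$. These signs are
universal, so the function is a sign depending only on $n$. Up to such a sign,
then, \eqref{eq:form} induces the wedge product on $\Omega^m_X$ when $n=2m$.

Let $W$ be the truncation of $\HH$ to degrees $<-n/2$. Then $W\otimes W$ lies in
degrees $<-n$, so the space of maps $W\otimes W\to L$ is contractible. Hence $W$
is isotropic, equivariantly. The cohomology sheaves are locally free and the
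duality exchanges degrees $-j$ and $j-n$, so $W^\perp$ is the truncation to
degrees $\le-n/2$. Thus \eqref{eq:surgery} gives
\[
[\HH]=[\Omega_X^m[m]]+\sum_{j>n/2}(-1)^j\hyp[\Omega_X^j].
\]
Apply $R\Gamma$. The sum yields the terms of the statement with $j>n/2$. To
$R\Gamma(X,\Omega_X^m[m])$ we apply \eqref{eq:surgery} again, using its
truncation to negative degrees. This yields the terms with $j=m$ and $i<m$, and
leaves $H^{m,m}$ with its cup product form multiplied by a universal sign
$\lambda_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Both sides are additive over invariant disjoint unions, so we may assume that $X$
has pure dimension $n$. By Proposition \ref{prop:HH}, the formula of Lemma
\ref{lem:hodge} computes $u\circ\chi(X,f)$.

For $(\PP^{2m},\id)$ its $\GW_0$-component is
$\langle\lambda_{2m}\rangle+m\mathbb{H}$, where $\mathbb{H}$ is the hyperbolic
plane. The cell decomposition of $\PP^{2m}$ gives
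$u\circ\chi_0(\PP^{2m})=\langle1\rangle+m\mathbb{H}$ \cite[Example 1.7]{Hoy14}.
Comparing discriminants, $\lambda_{2m}$ is a square in $k$, so it can be omitted
for every $X$.

The $\GW_1$-component of the formula is now the class of the isometry
$f^*_{\Hdg}$ of $\Hdg(X)$. The theorem follows from \eqref{eq:def} and Bass's
description of $\GW_1(k)$.
\end{proof}

\begin{rem}
The $\GW_0$-component of the same formula is \cite[Theorem 1.3]{LR}.
\end{rem}

\subsection{The consequence for $K_1(\Var_k)$}

\begin{proof}[Proof of Theorem \ref{B}]
For $a\in k^\times$, square or not, consider the automorphism $x\mapsto-x$ of the
\'etale algebra $k[x]/(x^2-a)$. On the trace form it is the reflection in $x$, so
its invariant is $(-1,2a)$ by Theorem \ref{A}. These elements generate
$\{\pm1\}\times k^\times/k^{\times2}$. If $k$ is finitely generated over $\Q$, it
contains only finitely many quadratic extensions of $\Q$. So
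$\Q^\times/\Q^{\times2}\to k^\times/k^{\times2}$ has finite kernel, and
$k^\times/k^{\times2}$ is an infinite group of exponent $2$.
\end{proof}

\section{A birational invariant from the Picard lattice}\label{sec:birational}

In this section $X$ is a smooth projective rational surface with a non-trivial
involution, which we denote simply by $f$.

\subsection{Behaviour under blow-ups}
The lattice $N(X)$ is orthogonal to every invariant class, in particular to $K_X$
and to an ample class. It is therefore even, by Riemann--Roch, and negative
definite, by the Hodge index theorem.

\begin{defn}
A \emph{root} of $N(X)$ is a vector $v$ with $v^2=-2$. It is \emph{split} if
$v\cdot N(X)\subseteq2\Z$. Let $R(X)\subseteq N(X)$ be the orthogonal complement
of the set of split roots.
\end{defn}

\begin{lem}\label{lem:blowup}
The Galois lattice $R(X)$ is an equivariant birational invariant of $(X,f)$.
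\end{lem}

\begin{proof}
Indeterminacy loci of equivariant maps are invariant. So the usual factorisation
of birational maps of surfaces reduces us to the blow-up $Y\to X$ of a finite
reduced invariant subscheme $Z$. There is then an orthogonal decomposition
\[
N(Y)=N(X)\oplus\bigoplus_{\{p,fp\}}\Z\,(E_p-E_{fp}),
\]
where the sum runs over the orbits of size two in $Z(\kbar)$ and $E_p$ is the
exceptional curve over $p$. Each summand is even and negative definite, so a root
lies in a single summand. Hence the split roots of $N(Y)$ are those of $N(X)$
together with the vectors $\pm(E_p-E_{fp})$. Pull-back thus identifies $R(X)$
with $R(Y)$, compatibly with $\Gal_k$.
\end{proof}

\subsection{Conic bundles and del Pezzo surfaces}
Whether $N(X)$ has a split root is a geometric question, so in this subsection
$k=\kbar$. A \emph{conic bundle} is a fibration $\pi\colon X\to\PP^1$ for which
$-K_X$ is relatively ample. Each of its fibres is either a smooth rational curve
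or a pair of $(-1)$-curves meeting transversally in one point. We use the
classical description of involutions over an algebraically closed field.

\begin{thm}[{\cite[Theorems 1.4 and 2.6, Proposition 2.7]{BB}}]\label{thm:BB}
If $f$ is not linearisable, then it fixes pointwise a curve of positive genus.
Moreover, there is an equivariant birational morphism $X\to X_0$ such that either
$X_0$ is a conic bundle with trivial action on the base, or $X_0$ is a del Pezzo
surface of degree $2$ or $1$ on which $f$ acts as $-1$ on $K_{X_0}^\perp$.
\end{thm}

These are cases (ii), (v) and (vi) of \cite[Theorem 1.4]{BB}. In the other three
cases every fixed curve is rational.

\begin{lem}\label{lem:conic}
If $\pi\colon X\to\PP^1$ is an equivariant conic bundle and $f$ fixes pointwise a
curve $C$ of genus $g\ge1$, then $N(X)$ has no split root.
\end{lem}

\begin{proof}
The curve $C$ is not contained in a fibre, so $\pi\circ f=\pi$. Let
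$E_i+E_i'$, for $1\le i\le r$, be the singular fibres whose components are
exchanged by $f$.

We first check that $r\geq4$. A general fibre contains two fixed points, so
$C\to\PP^1$ is a double cover, with $2g+2$ ramification points. At such a point
choose formal coordinates in which $f(x,y)=(x,-y)$, so that $C=\{y=0\}$. The
function $\pi$ is even in $y$, and has no linear term in $x$ because of the
ramification. So the point is the node of a fibre, and
$\pi=\alpha x^2+\alpha' y^2+\cdots$ with $\alpha\alpha'\ne0$. The two branches
are exchanged by $f$. Hence $r\ge2g+2\ge4$.

The space $\Pic(X)\otimes\Q$ has a basis consisting of $K_X$, the fibre class
$F$, and the difference of the two components of each singular fibre. Thus
$N(X)\otimes\Q$ has the basis
\[
b_i=\tfrac12(E_i-E_i')=E_i-\tfrac12F\quad(1\le i\le r),
\qquad b_i\cdot b_j=-\delta_{ij}.
\]
A vector $v\in N(X)$ has integer coordinates $-v\cdot E_i$, so every root has
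the form $\pm b_i\pm b_j$ with $i\neq j$. Choose a third index $l$. The root has
product $\pm1$ with $b_i-b_l=E_i-E_l\in N(X)$, so it is not split.
\end{proof}

\begin{lem}\label{lem:dP}
If $X$ is a del Pezzo surface and $f$ is not linearisable, then $N(X)$ has no
split root.
\end{lem}

\begin{proof}
Take $X\to X_0$ as in Theorem \ref{thm:BB}. If $X_0\to\PP^1$ is a conic bundle,
then so is $X\to\PP^1$, because $-K_X$ is ample, and Lemma \ref{lem:conic}
applies. Otherwise $1\le K_X^2\le K_{X_0}^2\le2$. At most one point has been
blown up, and it must be fixed. So $N(X)=N(X_0)=K_{X_0}^\perp$, which is the root
lattice $E_7$ or $E_8$. In these lattices every root has product $1$ with some
other root.
\end{proof}

\subsection{The invariance theorem}

\begin{proof}[Proof of Theorem \ref{C}]
By Theorem \ref{thm:BB} and Lemmas \ref{lem:conic} and \ref{lem:dP}, applied to
$\Xbar$, we have $N(X)=R(X)$. By Lemma \ref{lem:blowup}, this Galois lattice
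depends only on the conjugacy class of $f$.

It remains to see that it determines $\chikq([X,f])$. Since $X$ is rational, the
only non-zero Hodge groups are $H^{0,0}$ and $H^{2,2}$, on which $f$ acts
trivially, and $H^{1,1}$. The first Chern class is an isometry
$\Pic(\Xbar)\otimes\kbar\cong H^{1,1}\otimes_k\kbar$ commuting with $f$ and with
$\Gal_k$. As $2$ is invertible, the $(-1)$-eigenspace of $f^*_{\Hdg}$ is
therefore the quadratic space
\[
V=(N(X)\otimes\kbar)^{\Gal_k}.
\]
The involution $f^*_{\Hdg}$ is the product of the reflections in an orthogonal
basis of $V$. Theorem \ref{A} now gives
$\chikq([X,f])=((-1)^{\dim V},\disc V)$.
\end{proof}

\section{Two involutions with the same fixed curve}\label{sec:example}

Let $k,a,P,Q$ be as in Theorem \ref{D}, and put $k'=k(\sqrt a)$.

\begin{lem}\label{lem:curves}
The normalised fixed curves of $\phi_P$ and $\phi_Q$ are isomorphic over $k$ and
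have genus one.
\end{lem}

\begin{proof}
Apart from lines, the fixed curves are $z^2=P(t)$ and, after renaming the
coordinates, $w^2=Q(s)$. The first has genus one, since $0,-1,-a$ are distinct.
On it put $s=z/t$ and $w=t-a/t$. Then $s^2-1-a=t+a/t$, and so $w^2=Q(s)$. This map
is birational, with inverse $t=\frac12(s^2-1-a+w)$, $z=st$.
\end{proof}

Let $\sigma_P$ be the automorphism of $k'(t,z)$ which acts by conjugation on
$k'$, fixes $t$ and sends $z$ to $P(t)/z$. Define $\sigma_Q$ in the same way.

\begin{lem}\label{lem:Q}
The field $k'(t,z)$ is generated over $k'$ by two elements fixed by $\sigma_Q$.
\end{lem}

\begin{proof}
We have $Q=q\,\sigma_Q(q)$ with $q=(t-\sqrt a)^2-1$. So $y=z/q$ satisfies
$\sigma_Q(y)=1/y$. Take the elements $t$ and $\sqrt a\,(y-1)/(y+1)$.
\end{proof}

\begin{lem}\label{lem:P}
The field $k'(t,z)$ is not generated over $k'$ by two elements fixed by
$\sigma_P$.
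\end{lem}

\begin{proof}
Write $\sigma=\sigma_P$ and suppose that $x_1,x_2$ are such generators. We
factorise in two $\sigma$-stable unique factorisation domains, each with fraction
field $k'(t,z)$.

The first is the polynomial ring $k'[x_1,x_2]$. Let $v$ be the valuation at a
$\sigma$-stable prime divisor. Then $v(P(t))=v(z\,\sigma z)=2v(z)$. If $v(t)>0$
this equals $v(t)$, and if $v(t)<0$ it equals $3v(t)$. So $v(t)$ is always even.
The divisor of $t$ is also $\sigma$-invariant, so it has the form $A+\sigma A$.
Hence
\[
t=c\,g\,\sigma(g)\qquad\text{for some }c\in k'^\times
\text{ and }g\in k'(t,z)^\times.
\]

The second is $k'(t)[z,z^{-1}]$. Here $g\,\sigma(g)$ is a unit, so $\sigma$
exchanges the divisor of zeros of $g$ with its divisor of poles. Thus
$g=h\,z^m\,w/\sigma(w)$ with $h\in k'(t)^\times$, $m\in\Z$ and
$w\in k'(t,z)^\times$. It follows that
\[
t=c\,h\,\sigma(h)\,P(t)^m .
\]
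The function $h\,\sigma(h)$ has even order at every $k$-point of the $t$-line.
Comparing orders at $t=0$ shows that $m$ is odd, and comparing orders at $t=-1$
shows that $m$ is even. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
The statement on fixed curves is Lemma \ref{lem:curves}. A $k$-automorphism of
$k(t,z)$ conjugating $\phi_Q$ to $\phi_P$ would extend to a $k'$-automorphism of
$k'(t,z)$ conjugating $\sigma_Q$ to $\sigma_P$. Lemmas \ref{lem:Q} and
\ref{lem:P} show that there is none.
\end{proof}

\begin{thebibliography}{ABOWZ22}

\bibitem[AJL14]{AJL}
L.~Alonso Tarr\'io, A.~Jerem\'ias L\'opez and J.~Lipman,
\emph{Bivariance, Grothendieck duality and Hochschild homology, II: the
fundamental class of a flat scheme-map}, Adv. Math. \textbf{257} (2014).

\bibitem[ABOWZ22]{ABOWZ}
N.~Arcila-Maya, C.~Bethea, M.~Opie, K.~Wickelgren and I.~Zakharevich,
\emph{Compactly supported $\mathbb{A}^1$-Euler characteristic and the Hochschild
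complex}, Topology Appl. \textbf{316} (2022), 108108.

\bibitem[ANP26]{ANP}
R.~Azouri, A.~Nanavaty and J.~Pajwani,
\emph{Motivic invariants of automorphisms and the plane Cremona group},
arXiv preprint, November 2026.

\bibitem[Bas74]{Bass}
H.~Bass, \emph{Clifford algebras and spinor norms over a commutative ring},
Amer. J. Math. \textbf{96} (1974), 156--206.

\bibitem[BB00]{BB}
L.~Bayle and A.~Beauville, \emph{Birational involutions of $\PP^2$},
Asian J. Math. \textbf{4} (2000), 11--18.

\bibitem[BP13]{BP}
F.~Bogomolov and Yu.~Prokhorov, \emph{On stable conjugacy of finite subgroups of
the plane Cremona group, I}, Cent. Eur. J. Math. \textbf{11} (2013).

\bibitem[CDH+23]{CDH}
B.~Calm\`es, E.~Dotto, Y.~Harpaz, F.~Hebestreit, M.~Land, K.~Moi, D.~Nardin,
T.~Nikolaus and W.~Steimle, \emph{Hermitian K-theory for stable
$\infty$-categories I: Foundations}, Selecta Math. \textbf{29} (2023).

\bibitem[CHN24]{CHN}
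B.~Calm\`es, Y.~Harpaz and D.~Nardin, \emph{A motivic spectrum representing
hermitian K-theory}, arXiv:2402.15136.

\bibitem[CMYZ26]{CMYZ}
I.~Cheltsov, F.~Mangolte, E.~Yasinsky and S.~Zimmermann,
\emph{Birational involutions of the real projective plane},
J. Eur. Math. Soc. \textbf{28} (2026), 3653--3711.

\bibitem[CG72]{CG}
C.~H.~Clemens and P.~A.~Griffiths, \emph{The intermediate Jacobian of the cubic
threefold}, Ann. of Math. \textbf{95} (1972), 281--356.

\bibitem[DR15]{DR}
A.~Duncan and Z.~Reichstein, \emph{Versality of algebraic group actions and
rational points on twisted varieties}, J. Algebraic Geom. \textbf{24} (2015).

\bibitem[Eic52]{Eichler}
M.~Eichler, \emph{Note zur Theorie der Kristallgitter},
Math. Ann. \textbf{125} (1952), 51--55.

\bibitem[ESS25]{ESS}
A.~Elagin, J.~Schneider and E.~Shinder, \emph{Atomic decompositions for derived
categories of $G$-surfaces}, arXiv:2512.05064.

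\bibitem[Har66]{RD}
R.~Hartshorne, \emph{Residues and duality}, Lecture Notes in Math. \textbf{20},
Springer, 1966.

\bibitem[HKR62]{HKR}
G.~Hochschild, B.~Kostant and A.~Rosenberg, \emph{Differential forms on regular
affine algebras}, Trans. Amer. Math. Soc. \textbf{102} (1962), 383--408.

\bibitem[Hoy14]{Hoy14}
M.~Hoyois, \emph{A quadratic refinement of the Grothendieck--Lefschetz--Verdier
trace formula}, Algebr. Geom. Topol. \textbf{14} (2014), 3603--3658.

\bibitem[Hoy17]{Hoy17}
M.~Hoyois, \emph{The six operations in equivariant motivic homotopy theory},
Adv. Math. \textbf{305} (2017), 197--279.

\bibitem[HSS17]{HSS}
M.~Hoyois, S.~Scherotzke and N.~Sibilla, \emph{Higher traces, noncommutative
motives, and the categorified Chern character},
Adv. Math. \textbf{309} (2017), 97--154.

\bibitem[JSV96]{JSV}
A.~Joyal, R.~Street and D.~Verity, \emph{Traced monoidal categories},
Math. Proc. Cambridge Philos. Soc. \textbf{119} (1996), 447--468.

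\bibitem[LR20]{LR}
M.~Levine and A.~Raksit, \emph{Motivic Gauss--Bonnet formulas},
Algebra Number Theory \textbf{14} (2020), 1801--1851.

\bibitem[Man86]{Manin}
Yu.~I.~Manin, \emph{Cubic forms}, second edition, North-Holland, 1986.

\bibitem[PW19]{PW}
I.~Panin and C.~Walter, \emph{On the motivic commutative ring spectrum
$\mathbf{BO}$}, St. Petersburg Math. J. \textbf{30} (2019), 933--972.

\bibitem[Sch17]{Sch}
M.~Schlichting, \emph{Hermitian $K$-theory, derived equivalences and Karoubi's
fundamental theorem}, J. Pure Appl. Algebra \textbf{221} (2017), 1729--1844.

\end{thebibliography}

\end{document}
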